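# Certifying the neutrino mass hierarchy with a beta-beam in the presence of non-standard matter effects

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

A beta-beam sent over the magic baseline can reject the wrong neutrino mass hierarchy for every CP phase, provided that the matter effect is standard and the Earth's density profile is known. We relax both provisos. For the beam polarity that has no matter resonance, we derive an exact lower bound on the electron-flavour survival probability. It holds at every baseline, for every density profile with a single peak, and to all orders in the non-standard interactions (NSI). It is sharp within this class. At 10400 km and 6.1 GeV, the resonant polarity falls far below the bound. A single event count then rejects the wrong hierarchy with a proven error probability below $2.9\times10^{-7}$ ($5\sigma$). The guarantee is simultaneous in $\delta_{CP}$, $\theta_{23}$, the Earth model, the background and all NSI couplings in a stated region. With $(|\varepsilon_{e\mu}|^2+|\varepsilon_{e\tau}|^2)^{1/2}\le0.3$ and the diagonal matter term reduced by up to 20%, a sample of 5% energy spread and 150 unoscillated events suffices in the median, if the true interactions are standard.

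## 1 Introduction

All three neutrino mixing angles and the sizes of both mass splittings have now been measured. The sign of $\Delta m^2_{31}$ is not yet established. Global fits that include JUNO favour the normal hierarchy (NH) over the inverted one (IH) at a nominal $3.8$–$3.9\sigma$ [1]. These figures assume standard interactions, and part of the evidence needs percent-level control of neutrino energies [2].

A much larger effect is available in a beam that crosses the Earth's mantle. Agarwalla, Choubey and Raychaudhuri [3] studied a beta-beam [4] from CERN to INO. This distance is close to the magic baseline [5], where $\delta_{CP}$ nearly drops out of $P_{e\mu}$. They found that the wrong hierarchy could be excluded at $3\sigma$ for all $\delta_{CP}$ if $\sin^22\theta_{13}>5.6\times10^{-4}$. Later studies optimized the ions, boosts and baselines [6], and adapted very long baselines to large $\theta_{13}$ [7]. The measured $\sin^22\theta_{13}\simeq0.087$ is some 150 times the threshold of [3], so lowering that threshold is no longer useful. What still limits the result is the set of wrong-hierarchy models it excludes. These have standard interactions and the PREM density profile [8] with a rescaled normalization.

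This restriction matters. NSI can erase the hierarchy preference of T2K and NO$\nu$A [9], although other data constrain that possibility [10]. They degrade the sensitivity of DUNE [11], and new physics can reverse the comparison between JUNO and accelerator experiments [12]. Such conclusions come from numerical fits with a fixed Earth model. A general NSI matrix has eight observable real parameters, and even the global analysis [13] restricts its eigenvalues and phases. We know of no hierarchy test whose error probability has been proved to hold for all couplings in a sizeable region and for an unknown density profile.

In this paper we construct such a test. The observable is not new. The use of $P_{ee}$ in a beta-beam near 10000 km was proposed, for standard interactions, by Agarwalla, Choubey, Goswami and Raychaudhuri [14], building on the condition for maximal conversion in [15]. Approximate two-flavour formulas for $P_{ee}$ with NSI are given in [16]. A hierarchy-dependent bound of a different kind, conditional on the vanishing of a mass-weighted amplitude, appears in [17]. Our contribution is the exact floor of Eq. (5) and the test that follows from it. The proof uses monotonicity of an energy, as in the classical Sonin–Pólya estimate for oscillators [18], applied from both ends of the baseline.

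Section 2 describes the set-up. In section 3 we derive the floor and compare it with the resonant signal. Section 4 gives the error probability and the reach, and section 5 our conclusions. The estimate for the resonant beam is derived in the Appendix. All our numbers come from closed formulas, and no simulation is used.

## 2 The Beta-Beam Experimental Set-up

We consider a pure $\nu_e$ or $\bar\nu_e$ beam and a detector that counts electron-like charged-current events. Propagation is governed by

$$
H_\nu=\frac{\mathcal M^2}{2E}+V(x)\,Q,\qquad 
H_{\bar\nu}=\Big(\frac{\mathcal M^2}{2E}-V(x)\,Q\Big)^{*},\qquad 
Q={\rm diag}(1,0,0)+\varepsilon . \tag{1}
$$

Here $\mathcal M^2=U\,{\rm diag}(m_i^2)\,U^\dagger$, and $\varepsilon$ is the Hermitian NSI matrix. The potential is $V=\sqrt2G_FN_e=3.868\times10^{-4}\,N_e\ {\rm km}^{-1}$, with $N_e$ in mol/cm$^3$. As usual [13], $Q$ is constant along the path, since the neutron-to-proton ratio is essentially constant in the mantle.

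We call the beam *off resonance* if it is $\nu_e$ and IH is true, or $\bar\nu_e$ and NH is true. Otherwise we call it *resonant*.

**Density profiles.** Label the path by the column $s=\int_0^xV\,dx'$. A profile is *admissible* with constants $(V_0,\Lambda)$ if there is a bounded function $\tilde V(s)\ge V_0$, first non-decreasing and then non-increasing, such that

$$
\int\Big|\frac1{V(s)}-\frac1{\tilde V(s)}\Big|\,ds\le\Lambda . \tag{2}
$$

Thus $\Lambda$ is the total length by which layers must be stretched or compressed to give a single density peak. The height, position and shape of the peak are free, and no symmetry is assumed.

We take $V_0$ to correspond to $N_e=1.65$, just below the density at the top of the mantle, and $\Lambda=30$ km. On the chord used below, the crust and the shallow density inversion of PREM use about 15 km of this allowance.

**Benchmark.** The baseline is $L=10400$ km, which avoids the core. The sensitivity, but not the validity, of the test is evaluated for standard interactions with

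$$
\sin^2\theta_{13}=0.0222,\quad \sin^2\theta_{12}=0.31,\quad \Delta m^2_{21}=7.54\times10^{-5}\ {\rm eV}^2,\quad |\Delta m^2_{ee}|=2.49\times10^{-3}\ {\rm eV}^2,
$$

where $\Delta m^2_{ee}=\Delta m^2_{31}-s_{12}^2\Delta m^2_{21}$ [19]. The benchmark profile is

$$
N_e(y)=\begin{cases}2.70-0.0285\,y^2,&|y|\le4.35,\\ 1.78,&4.35<|y|\le5.2,\end{cases} \tag{3}
$$

with $y$ the distance from the midpoint in units of 1000 km. This follows PREM, with electron fraction 0.495, to better than 1% in the lower mantle. The outer layers are replaced by their mean. The resonance lies at $E_R=6.13$ GeV, and we write $t=E_R/E$.

**Event rate.** Let $N_0$ be the expected number of selected events without oscillations. Brackets $\langle\cdot\rangle$ denote averages over the true energies of those events, so they include the detector response. Define $\sigma^2=\langle(t-1)^2\rangle$.

Neglecting the electron mass and Coulomb corrections, $n_{\rm dec}$ useful decays give the on-axis fluence

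$$
\frac{d\Phi}{dE}\simeq\frac{n_{\rm dec}\gamma^2}{\pi L^2}\,\frac{30E^2(E_{\max}-E)^2}{E_{\max}^5}.
$$

We use the neutrino run of [3]: $5.5\times10^{18}$ decays of $^8$B at $\gamma=650$ ($E_{\max}\simeq18.1$ GeV), 50 kton and 80% efficiency. We take a cross section of $0.7\times10^{-38}\,{\rm cm}^2\times E/{\rm GeV}$ per nucleon. A resolution of 3% and a cut of $\pm6.5\%$ around $E_R$ then give $\sigma\simeq0.05$ and $N_0\simeq47$ for this exposure of 250 kton·yr.

An electron-capture line beam [20] of the same boost and intensity, if available, would give $N_0\simeq700$. It would need no energy reconstruction.

## 3 Measurement of the Neutrino Mass Hierarchy

### 3.1 A floor on the survival probability

Let $m_\beta^2=\sum_i|U_{ei}|^2m_i^2$. Define $w=m_{\max}^2-m_\beta^2$ for neutrinos and $w=m_\beta^2-m_{\min}^2$ for antineutrinos. For an off-resonance beam, $w$ is small:

$$
\begin{aligned}
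\nu_e,\ {\rm IH}:&\quad w=s_{13}^2|\Delta m^2_{32}|+c_{12}^2c_{13}^2\Delta m^2_{21}\simeq1.07\times10^{-4}\ {\rm eV}^2,\\
\bar\nu_e,\ {\rm NH}:&\quad w=s_{13}^2\Delta m^2_{31}+s_{12}^2c_{13}^2\Delta m^2_{21}\simeq0.79\times10^{-4}\ {\rm eV}^2 .
\end{aligned} \tag{4}
$$

Our main result is the following. *Let $Q$ be any Hermitian matrix with eigenvalues $q_1>q_2\ge q_3$. For every admissible profile, every baseline and every energy,*

$$
\boxed{\ \sqrt{P_{ee}}\ \ge\ 1-\frac{2\,(q_1-Q_{ee}+d)}{q_1-q_2}-\lambda\ } \tag{5}
$$

*where*

$$
d=\frac{w}{2EV_0},\qquad \lambda=\frac{(m_{\max}^2-m_{\min}^2)\,\Lambda}{4E}.
$$

Neither $\delta_{CP}$ nor $\theta_{23}$ appears, and nothing has been expanded. The proof has four steps.

**(i) Two positive matrices.** Put $B=q_1-Q$. Put $W=m_{\max}^2-\mathcal M^2$ for neutrinos and $W=\mathcal M^2-m_{\min}^2$ for antineutrinos. Then $B\ge0$, $W\ge0$ and $W_{ee}=w$.

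Let $G=W/2E+VB$. Up to multiples of the identity, $H_\nu=-G$ and $H_{\bar\nu}=G^*$. The propagator of $G^*$ is the complex conjugate of the propagator of $-G$. In both cases, therefore, $P_{ee}=|S_{ee}|^2$, where $S$ is the propagator of

$$
\frac{du}{ds}=iA(s)\,u,\qquad A(s)=\frac{W}{2EV(s)}+B . \tag{6}
$$

**(ii) Reduction to a staircase.** Replace $V$ by $\tilde V$. This changes $A$ by $(W/2E)(1/\tilde V-1/V)$. Subtracting $(m_{\max}^2-m_{\min}^2)/2$ from $W$ affects only an overall phase, and leaves a matrix of norm $(m_{\max}^2-m_{\min}^2)/2$.

Two unitary propagators differ in norm by at most the integral of the norm of the difference of their generators. By Eq. (2), $|S_{ee}|$ therefore changes by at most $\lambda$.

The same estimate lets us approximate $\tilde V$, with arbitrarily small error, by a single-peaked step function that is at least $V_0$. It remains to prove Eq. (5) for such a staircase, with $\lambda=0$.

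**(iii) The energy decreases towards the peak.** Let $s_*$ lie in the highest step. Let $u(s)$ solve Eq. (6) with $u=|e\rangle$ at the source.

Within a step, $A$ is constant and $u^\dagger Au$ is conserved. At a boundary before $s_*$ the state is continuous and $V$ increases. Since $W\ge0$, the quantity $u^\dagger Au$ cannot increase there. Hence, at $s_*$,

$$
u^\dagger Bu\ \le\ u^\dagger Au\ \le\ \langle e|A(0)|e\rangle\ \le\ B_{ee}+d . \tag{7}
$$

Now let $v(s)$ solve the same equation with $v=|e\rangle$ *at the detector*. Going backwards from the detector to $s_*$, the density again only increases. So $v$ also obeys Eq. (7) at $s_*$.

**(iv) The two solutions overlap.** Let $\chi$ be the unit eigenvector of $Q$ with eigenvalue $q_1$. Then $B\ge(q_1-q_2)(1-\chi\chi^\dagger)$. By Eq. (7), the components of $u(s_*)$ and $v(s_*)$ orthogonal to $\chi$ each have squared norm at most

$$
z=\frac{q_1-Q_{ee}+d}{q_1-q_2}.
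$$

If $z\ge1/2$ there is nothing to prove. Otherwise, unitarity gives $S_{ee}=v^\dagger(s_*)u(s_*)$, and

$$
|S_{ee}|\ \ge\ |v^\dagger\chi|\,|\chi^\dagger u|-\|v_\perp\|\,\|u_\perp\|\ \ge\ (1-z)-z .
$$

This proves Eq. (5).

Physically, an off-resonance electron neutrino starts close to the ground state of both terms in $A$. Rising density cannot supply the energy needed to leave that state. Some condition on the shape of the profile is essential, because repeated density peaks can build up a large conversion even away from the resonance [21].

### 3.2 The floor in terms of the NSI couplings

Let $q_{\mu\tau}$ be the larger eigenvalue of the $\mu$–$\tau$ block of $Q$. For $g>0$, define the region $\mathcal R(g,\epsilon)$ by

$$
1+\varepsilon_{ee}-q_{\mu\tau}\ge g,\qquad |\varepsilon_{e\mu}|^2+|\varepsilon_{e\tau}|^2\le\epsilon^2 . \tag{8}
$$

All couplings may be present together, with arbitrary phases. The Standard Model has $g=1$ and $\epsilon=0$.

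A unit vector at angle $\beta$ from $|e\rangle$ gives $Q$ an expectation value of at most $Q_{ee}-g\sin^2\beta+\epsilon\sin2\beta$. Maximizing over $\beta$, we find

$$
0\le q_1-Q_{ee}\le h\equiv\tfrac12\Big(\sqrt{g^2+4\epsilon^2}-g\Big).
$$

Eigenvalue interlacing gives $q_2\le q_{\mu\tau}$, so $q_1-q_2\ge g+(q_1-Q_{ee})$. For $d<g$, the function $(x+d)/(g+x)$ increases with $x$. Therefore $z\le(h+d)/(g+h)$, and throughout the region

$$
\sqrt{P_{ee}}\ \ge\ \frac{g-h-2d}{g+h}-\lambda . \tag{9}
$$

For $d\ge g$ the right side is negative, so the inequality still holds.

Under the hypothesis to be rejected, we allow any $w\le1.2\times10^{-4}$ eV$^2$ and any $m_{\max}^2-m_{\min}^2\le2.6\times10^{-3}$ eV$^2$. These quantities are fixed by reactor data, which depend little on matter effects. Then $d\le0.078\,t$ and $\lambda\le0.017\,t$, so Eq. (9) implies $\sqrt{P_{ee}}\ge c_0-c_1t$.

The function $[\max(c_0-c_1t,0)]^2$ is convex and non-increasing. For any event selection with $\langle t\rangle\le1.05$, Jensen's inequality gives

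$$
\langle P_{ee}\rangle\ \ge\ (c_0-1.05\,c_1)^2\ \ge\ F . \tag{10}
$$

The factor 1.05 allows a 5% error in the energy scale. Nothing else about the shape of the detector response is needed.

Table 1 lists the constants. The three regions are benchmarks, with couplings of the order left open by global fits [13]. They are not confidence regions.

| Region | $g$ | $\epsilon$ | $c_0$ | $c_1$ | $F$ |
|---|---|---|---|---|---|
| A | 0.85 | 0.15 | 0.941 | 0.196 | 0.54 |
| B | 0.80 | 0.30 | 0.777 | 0.191 | 0.33 |
| C | 0.70 | 0.40 | 0.588 | 0.194 | 0.147 |

*Table 1: Floors on the mean survival probability of an off-resonance beam. Entries are rounded conservatively.*

### 3.3 Sharpness

The value $1-2z$ cannot be improved as a function of $z$. To see this, take $\Delta m^2_{21}=0$ and $Q=q\,\chi\chi^\dagger$ with $q>0$, where $\chi$ lies in the real plane spanned by $\nu_e$ and $\nu_3$.

Let $f$ be the unit vector in this plane orthogonal to $\nu_3$. It makes an angle $\theta_{13}$ with $\nu_e$. Place $\chi$ at an angle $\vartheta$ on the other side of $\nu_e$, with $\vartheta+\theta_{13}\le\pi/4$. Choose the energy so that

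$$
d=q\,[\sin^2(\vartheta+\theta_{13})-\sin^2\vartheta].
$$

Then $z=\sin^2(\vartheta+\theta_{13})$, and $\nu_e$ and $f$ give the same expectation value of $A$ at $V=V_0$. They are thus mirror images about an eigenvector of $A$. A layer of potential $V_0$ and half an oscillation length exchanges them.

Put such a layer at each end of the path. Between them put a very dense layer, also half an oscillation length thick. As its density grows, it acts as the reflection about $\chi$. Hence

$$
\sqrt{P_{ee}}\to\cos2(\vartheta+\theta_{13})=1-2z .
$$

The choice $\vartheta=0$, $q=1$ shows that the bound is sharp even for standard interactions.

### 3.4 The resonant beam

For the benchmark of section 2, we show in the Appendix that the resonant beam obeys

$$
\sqrt{P_{ee}}\le0.04+5\,|t-1| \tag{11}
$$

at all energies, for all $\delta_{CP}$ and $\theta_{23}$. The solar splitting and the varying density are both included. Minkowski's inequality then gives

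$$
\langle P_{ee}\rangle\le(0.04+5\sigma)^2 . \tag{12}
$$

This is $0.0841$ for $\sigma=0.05$ and $0.0196$ for $\sigma=0.02$. Both values lie below every floor in Table 1.

## 4 The Hierarchy Reach

### 4.1 Error probability

Let $n$ be the observed count in one polarity. It is Poisson distributed with mean $N_0\langle P_{ee}\rangle+N_b$, where $N_b\ge0$ is the background. Suppose that $N_0\ge0.9N$, with $N$ the nominal prediction. If the beam is off resonance, Eq. (10) shows that the mean is at least

$$
\mu_0=0.9\,NF .
$$

Fix an integer $n_c<\mu_0$ in advance. *We declare NH if the $\nu_e$ run gives $n\le n_c$, and IH if the $\bar\nu_e$ run gives $n\le n_c$.*

A wrong declaration can only come from the off-resonance run. The Poisson distribution function decreases with the mean. Going down from $n_c$, each of its terms is at most $n_c/\mu_0$ times the preceding one. Summing the geometric series gives

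$$
{\rm Prob}(\text{wrong declaration})\ \le\ \alpha\equiv\frac{e^{-\mu_0}\,\mu_0^{\,n_c}}{n_c!\,(1-n_c/\mu_0)} . \tag{13}
$$

Equation (13) holds simultaneously for all $\delta_{CP}$ and $\theta_{23}$, all couplings in the region (8), all admissible Earth models and any background. It involves no fit and no large-sample approximation.

### 4.2 Median reach

Now take the benchmark as true, with $N_0=N$. We assume a background of $0.02N$, which may be compared with the percent-level $\tau\to e$ contamination found in [14]. By Eq. (12), the mean count in the resonant run is at most

$$
\mu_1=N\,[(0.04+5\sigma)^2+0.02].
$$

The median of a Poisson variable of mean $\mu$ is less than $\mu+1/3$ [22]. So if $\mu_1\le n_c+2/3$, the correct hierarchy is declared in at least half of all experiments.

Every row of Table 2 meets this condition. Every row also has $\alpha$ below the one-sided $5\sigma$ value, $2.87\times10^{-7}$.

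| Region | $\sigma$ | $N$ | $\mu_0$ | $\mu_1$ | $n_c$ | $\alpha$ at most |
|---|---|---|---|---|---|---|
| A | 0.05 | 60 | 29.16 | 6.25 | 6 | $2.4\times10^{-7}$ |
| B | 0.05 | 150 | 44.55 | 15.62 | 15 | $2.8\times10^{-7}$ |
| A | 0.02 | 40 | 19.44 | 1.59 | 1 | $7.4\times10^{-8}$ |
| B | 0.02 | 80 | 23.76 | 3.17 | 3 | $1.3\times10^{-7}$ |
| C | 0.02 | 290 | 38.37 | 11.49 | 11 | $2.1\times10^{-7}$ |

*Table 2: Unoscillated event numbers $N$ that suffice for a median $5\sigma$ determination. The table applies to either polarity.*

With the rate estimate of section 2, the first two rows correspond to about 320 and 800 kton·yr in the $^8$B beam. The line beam considered there would cover the last three rows in less than 250 kton·yr.

### 4.3 Limits of the method

A sign condition such as $g>0$ is unavoidable. Reversing the hierarchy, together with $Q\to-Q^*$ and a change of mixing parameters, leaves all oscillation probabilities unchanged [23]. That degeneracy must be removed by scattering data.

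NSI can also make the test inconclusive. For $\Delta m^2_{21}=0$ and $Q=ff^\dagger$, with $f$ as in section 3.3, the matter term commutes with $\mathcal M^2$. Then $P_{ee}\ge\cos^22\theta_{13}$ in both beams. This point has $g=\cos2\theta_{13}$ and $\epsilon=s_{13}c_{13}\simeq0.147$, so it lies in region A. Our error probability is therefore guaranteed throughout each region, while our reach is proved for standard true interactions.

Finally, Eq. (1) describes three neutrinos with vector NSI in propagation. Sterile states and scalar NSI are not covered.

## 5 Conclusions

The magic baseline frees the hierarchy measurement from one unknown, $\delta_{CP}$. We have shown that a beta-beam can also be freed from $\theta_{23}$, from the shape of the Earth's density peak, and from the full NSI matrix within explicit regions. The reason is the floor (5), which follows from positivity and the conservation of energy in each layer, and which is sharp.

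At 10400 km the resonant beam violates this floor by a wide margin. A count of at most 15 events, where 150 are expected without oscillations, excludes the wrong hierarchy at $5\sigma$ for every model in region B. This is a bound on the actual error probability, whereas the significances in [3, 6, 7, 14] are obtained from $\chi^2$ fits within the Standard Model of matter effects.

The stronger guarantee has a price. It needs electron identification, a longer baseline and a narrower energy band than the CERN–INO proposal. It also needs more exposure than an analysis that assumes standard interactions. In return, the result would not have to be re-derived for each new Earth model or each new combination of couplings in these regions.

## Appendix: The Resonant Beam

Here we derive Eq. (11). Expansions about a constant density are standard [24]; we keep explicit remainders.

We use one elementary estimate twice. If a Hermitian perturbation $X$ is added to a Hamiltonian, the new propagator is the old one, plus the first-order term, plus a remainder of norm at most $\frac12(\int\|X\|\,dx)^2$. This follows by iterating the integral equation twice and using unitarity.

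**The solar splitting.** For standard interactions, $\theta_{23}$ and $\delta_{CP}$ can be rotated away without changing $\nu_e$. Put $k=|\Delta m^2_{ee}|/2E$. Up to an overall sign and a multiple of the identity, the Hamiltonian then consists of the block

$$
\tfrac12\big[(V-k\cos2\theta_{13})\,\sigma_z+k\sin2\theta_{13}\,\sigma_x\big],
$$

a diagonal entry for the third state, and a coupling of norm $s_{12}c_{12}\Delta m^2_{21}/2E$ between the two. The coupling contributes nothing to $S_{ee}$ at first order. Dropping it therefore changes $S_{ee}$ by at most $\xi^2/2$, where

$$
\xi=s_{12}c_{12}\,\Delta m^2_{21}L/2E .
$$

**The varying density.** For $-L/2\le y\le L/2$, define

$$
\bar V=\frac{\pi}{2L}\int V(y)\cos\frac{\pi y}{L}\,dy,\qquad 
\zeta(y)=\int_0^y(V-\bar V)\,dy',
$$

$$
J=\frac1L\int|\zeta|\,dy,\qquad K=\frac1L\int\zeta^2\,dy .
$$

Integration by parts gives

$$
\int\zeta(y)\sin\frac{\pi y}{L}\,dy=0 . \tag{14}
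$$

Remove the diagonal factor $e^{-i\zeta\sigma_z/2}$ from the state. This leaves $|S_{ee}|$ unchanged and turns the block into $H_0+X$, with

$$
H_0=\frac{a\sigma_z+b\sigma_x}{L},\qquad 
X=\frac bL\big[(\cos\zeta-1)\sigma_x-\sin\zeta\,\sigma_y\big],
$$

$$
a=\tfrac12(\bar V-k\cos2\theta_{13})L,\qquad b=\tfrac12kL\sin2\theta_{13}.
$$

With $\phi=\sqrt{a^2+b^2}$, the zeroth-order amplitude is $\cos\phi-i(a/\phi)\sin\phi$. Its modulus is at most $[(\phi-\pi/2)^2+a^2/\phi^2]^{1/2}$.

Since $\|X\|\le b|\zeta|/L$, the second-order remainder is at most $b^2J^2/2$. In the first-order term we may replace $X$ by $-(b/L)\,\zeta\sigma_y$. The cost is at most $bK/2$, because $|e^{i\zeta}-1-i\zeta|\le\zeta^2/2$.

The matrix $\sigma_y$ anticommutes with $H_0$, so

$$
e^{-iH_0(L/2-y)}\,\sigma_y\,e^{-iH_0(L/2+y)}=e^{2iH_0y}\sigma_y .
$$

The $ee$ element of this matrix is $-(b/\phi)\sin(2\phi y/L)$. We also have $b/\phi\le1$ and

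$$
|\sin(2\phi y/L)-\sin(\pi y/L)|\le|\phi-\pi/2| .
$$

By Eq. (14), the first-order term is therefore at most $bJ|\phi-\pi/2|$. Collecting terms, we obtain, for any profile,

$$
\sqrt{P_{ee}}\le\sqrt{\Big(\phi-\frac\pi2\Big)^2+\frac{a^2}{\phi^2}}
+bJ\Big|\phi-\frac\pi2\Big|+\frac{bK+b^2J^2+\xi^2}{2}. \tag{15}
$$

**The benchmark.** For Eq. (3), $\bar V$ corresponds to $N_e=2.544$. This gives

$$
E_R=\frac{|\Delta m^2_{ee}|\cos2\theta_{13}}{2\bar V}=6.13\ {\rm GeV}.
$$

With $y$ in units of 1000 km, the phase $\zeta$ is odd and equals $0.3868\,(0.156\,y-0.0095\,y^3)$ for $0\le y\le4.35$. Beyond that point it falls linearly, with slope $-0.3868\times0.764$. Integration gives $J=0.076$ and $K=0.009$. We use only $J\le0.08$ and $K\le0.01$, so the result covers every profile with the same $\bar V$ that meets these two limits.

With $\tau=t-1$, we have

$$
a=-5.117\,\tau,\qquad b=1.578\,(1+\tau),\qquad \xi=0.150\,(1+\tau).
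$$

For $|\tau|>0.2$, Eq. (11) is trivial. Let $|\tau|\le0.2$. The function $\phi(\tau)$ is convex and is at least $b$. Its minimum is $1.508$, and its values at $\tau=-0.2,\ 0,\ 0.2$ are $1.625,\ 1.578,\ 2.153$. It follows that

$$
|\phi-\pi/2|\le0.008+2.88\,|\tau|,\qquad |a|/\phi\le3.40\,|\tau| .
$$

The three terms of Eq. (15) are then at most

$$
0.008+4.46\,|\tau|,\qquad 0.002+0.44\,|\tau|,\qquad 0.028+0.06\,|\tau| .
$$

Their sum is less than $0.04+5|\tau|$, which proves Eq. (11).
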